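\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\begin{document}

\title{Uniqueness and Minimal Wavenumber of the Spiral Wave of One-dimensional Ginzburg-Landau Equation By Lyapunov Function Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded standing solutions of the one-dimensional Ginzburg-Landau (GL) Equation with dispersion coefficients $b\neq c$ are studied without any ansatz for their profile. For $1+bc\ge0$ we prove that Hagan's spiral wave has the smallest wavenumber among all nontrivial solutions without sinks, and that it is the only outgoing spiral wave with monotone local wavenumber. For $|b-c|\le 1+bc$ it is the only spiral wave with monotone amplitude.
\end{abstract}


\maketitle

\section{Introduction}

The Ginzburg-Landau (GL) Equation describes oscillatory media near onset, where spiral waves act as sources and select the wavenumber around them \cite{ak}. In one dimension Hagan found such a wave in closed form \cite{hagan}. It is the standing member of the Nozaki-Bekki family of holes \cite{nb}, and it also describes the waves generated by a Dirichlet boundary \cite{sherratt}. Chen recovered it by the extended F-expansion method \cite{chen}. More recently, Conte, Musette, Ng and Wu determined all traveling waves whose squared modulus is meromorphic \cite{cmnw}, which exhausts what such expansions can give.

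These results do not say whether there are other spiral waves, with no closed form. Counting arguments predict a discrete set of standing sources \cite{vsh}. The rigorous results known to us are perturbative, both on the line \cite{kh1,kr} and in the plane \cite{kh2,abs}. In this paper a Lyapunov function is used to compare an arbitrary source with an explicit profile. We obtain a sharp lower bound for the selected wavenumber and three uniqueness theorems, listed in Table~\ref{tab}. They need neither meromorphy nor a small parameter. In the case $b=0$ treated in Ref.~\cite{chen}, the lower bound and the uniqueness for monotone local wavenumber hold for every $c\ne0$.

\section{Spiral Waves of One-dimensional Ginzburg-Landau Equation}

We consider
\begin{equation}\label{GL}
\partial_tA=A+(1+ib)\partial_x^2A-(1+ic)|A|^2A,\qquad b\neq c,
\end{equation}
and its \emph{standing solutions}
\begin{equation}
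A=U(x)e^{-i\omega t},\qquad U=\rho e^{i\psi}\ \text{bounded on }\mathbb R,\qquad \omega\in\mathbb R .
\end{equation}
Solutions which differ by a translation or a constant phase are identified. We call \emph{trivial} the solution $U=0$ and the plane waves
\begin{equation}\label{disp}
U=\sqrt{1-k^2}\,e^{\pm ikx},\qquad \omega=c+(b-c)k^2 .
\end{equation}
The local group velocity is $2(b-c)\psi_x$. A solution has a \emph{sink} if $(b-c)\,{\rm Im}(\bar UU_x)$ is positive at some point and negative at a point further to the right. A \emph{spiral wave} is a standing solution which vanishes at $x=0$ and nowhere else. It is odd, by uniqueness for the initial value problem.

Complex conjugation changes the signs of $b,c,\omega$, so we may assume $b>c$. Let $a$ be the positive root of
\begin{equation}
(2-a^2)(b-c)=3a(1+bc).
\end{equation}
This is the usual chirp exponent of the exact solutions \cite{nb,cmnw}. Put
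\begin{equation}
g=2-a^2,\qquad q=3a,\qquad \sigma=\frac{b-c}{3a(1+b^2)},\qquad \Omega=\frac{b-\omega}{b-c}.
\end{equation}
Thus $1+bc\ge0$ means $g\ge0$, and $|b-c|\le1+bc$ means $q\le g$. Eq.~(\ref{GL}) becomes
\begin{equation}
U_{xx}+\left[1-\Omega+\sigma(g-iq)(\Omega-|U|^2)\right]U=0 ,
\end{equation}
so the derivatives of $U$ are bounded too. If $\Omega\le0$, the bounded function ${\rm Im}(\bar UU_x)$ has derivative at most $-\sigma q|U|^4$. Then $|U|^4$ is integrable, $U\to0$ at both ends, and integration gives $U=0$. Hence we take $\Omega>0$, and write $U=\sqrt\Omega\,u(\xi)$ with $\xi=\sqrt{\sigma\Omega}\,x$. This gives
\begin{equation}\label{u}
u''+\left[\kappa^2+(g-iq)(1-|u|^2)\right]u=0,\qquad \kappa^2=\frac{1-\Omega}{\sigma\Omega},
\end{equation}
where for the moment $\kappa^2$ may have either sign.

For $\kappa=a$, Eq.~(\ref{u}) is solved by $u=\tanh\xi\,(\cosh\xi)^{ia}$. This is \emph{Hagan's solution},
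\begin{equation}\label{hagan}
U=\sqrt{1-k_H^2}\,\tanh\frac{k_Hx}{a}\left(\cosh\frac{k_Hx}{a}\right)^{ia},\qquad k_H^2=\frac{\sigma a^2}{1+\sigma a^2}.
\end{equation}
When $b=0$ it has $\psi_x=k_H\tanh(x/\sqrt2)$ and $c=-3k_H/(\sqrt2(1-k_H^2))$.

For a general solution we define
\begin{equation}
n=|u|^2,\qquad m+ij=\bar uu',\qquad e=|u'|^2,\qquad W=1-n,\qquad K=\kappa^2+gW .
\end{equation}
These functions are real analytic, $ne=m^2+j^2$, and
\begin{equation}\label{sys}
n'=2m,\qquad m'=e-nK,\qquad j'=qnW,\qquad e'=-2Km+2qWj .
\end{equation}

\medskip
\noindent\textbf{1. The far field.}
Let $u$ be nontrivial and without sinks. Then $j\not\equiv0$, since otherwise $nW\equiv0$. After a reflection we may assume that $j$ is positive somewhere. Put $\xi_0=\inf\{\xi: j(\xi)>0\}\ge-\infty$, so that $j\ge0$ on $(\xi_0,\infty)$. In the central-force picture of Ref.~\cite{kh1}, $j$ is the angular momentum. Combining it with the energy, we have
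\begin{equation}
H=e-j^2+\kappa^2n-\tfrac12gW^2,\qquad H'=2qjW^2 .
\end{equation}
So $H$ is bounded and strictly increasing on $(\xi_0,\infty)$.

Every orbit of Eqs.~(\ref{sys}) in the limit set at $+\infty$ therefore has $jW^2\equiv0$. By analyticity it has $n\equiv0$ or $n\equiv1$. The limit set is connected, so $(n,m,j,e)$ tends either to the origin or to $(1,0,\kappa,\kappa^2)$ with $\kappa\ge0$ real. The same holds at $-\infty$ if $\xi_0=-\infty$.

The origin is not the limit at $+\infty$, because $j$ would then increase to $0$ through negative values. Hence $H(+\infty)=\kappa^2$, and $H<\kappa^2$ on $(\xi_0,\infty)$. At a zero of $W$ we would have $H=m^2+\kappa^2$, so $W$ has no zero in this interval. If $\xi_0=-\infty$, the limit there has $H<\kappa^2$ and is the origin. In all cases $j\to0$ as $\xi\downarrow\xi_0$, which forces $W>0$. So
\begin{equation}
\kappa>0,\qquad\text{and}\qquad 0<n<1,\quad j>0\quad\text{on }(\xi_0,\infty).
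\end{equation}
In particular $\Omega=1-k^2$, where $k\in(0,1)$ is the asymptotic wavenumber. It is related to $\omega$ by Eq.~(\ref{disp}), and $k-k_H$ has the sign of $\kappa-a$.

Eliminating $e$ gives a system for $(n,m,j)$, whose characteristic equation at $(1,0,\kappa)$ is
\begin{equation}
\Lambda^3+(4\kappa^2-2g)\Lambda+4\kappa q=0 .
\end{equation}
There is a negative root $-\gamma$. The other two roots have positive sum and product, and so have positive real parts. Thus the stable manifold is a curve, as in the counting of Ref.~\cite{vsh}. Its tangent has a nonzero $n$ component, and as $\xi\to\infty$,
\begin{equation}\label{tail}
m/W\to\gamma/2>0,\qquad j-\kappa=O(W),\qquad m'=O(W).
\end{equation}
Only one orbit on this curve arrives from $n<1$, and it determines $u'/u=(m+ij)/n$. Hence \emph{if $\kappa=a$, then $u$ is Hagan's solution.}

All this applies, with $\xi_0=0$, to a spiral wave whose amplitude is nondecreasing for $x>0$. We call such a wave a \emph{monotone spiral}. Indeed, $n$ then has a positive limit, which must be $1$ because $j$ is bounded. So $W\ge0$, the odd function $j$ is increasing, and there is no sink.

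\medskip
\noindent\textbf{2. The Lyapunov function.}
From now on let $\kappa\ne a$, and put
\begin{equation}
\beta=3a^2,\qquad \varepsilon=\frac{\kappa^2-a^2}{1+3a^2},\qquad
\mu=1+2\varepsilon=\frac{1+a^2+2\kappa^2}{1+3a^2}>0 .
\end{equation}
We shall use the identities
\begin{align}
&\kappa^2-a^2\mu^2(1-\varepsilon)=\varepsilon(1+4a^2\varepsilon^2),\label{id}\\
&K=2W+a^2n+(1+3a^2)\varepsilon .\label{K}
\end{align}
Let $\eta=(m+j/a)/\mu$. From Eqs.~(\ref{sys}),
\begin{equation}\label{eta}
\begin{split}
\mu\eta'&=m'+3nW=e-\kappa^2n+(1+a^2)nW,\\
\eta''&=2\beta W\eta-(1+\beta)n' .
\end{split}
\end{equation}
To get the second line, differentiate the first and substitute $j=a(\mu\eta-m)$. The terms in $mW$ cancel because $g=2-a^2$. Now define
\begin{equation}
\nu=\eta'-W,\qquad p=n'-2\eta W,\qquad s=\eta^2-n+\varepsilon-\nu/\beta .
\end{equation}
All three vanish identically for Hagan's solution. Eqs.~(\ref{eta}) give
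\begin{equation}\label{mprime}
m'=\mu\nu+W(\mu-3n),
\end{equation}
together with a system which is linear and homogeneous in $(\nu,p,s)$:
\begin{equation}\label{lin}
\begin{split}
\nu'&=-\beta p,\\
p'&=2\eta p+2(\mu-W+2W/\beta)\nu+4Ws,\\
s'&=2\eta\nu .
\end{split}
\end{equation}
It follows that the function
\begin{equation}
E=\frac{\beta p^2}{2W}+\left(\frac\mu W-1+\frac2\beta\right)\nu^2+4s\nu
\end{equation}
satisfies
\begin{equation}\label{Eprime}
E'=\beta\left(\frac{2\eta}{W}+\frac{m}{W^2}\right)p^2+\left(8\eta+\frac{2\mu m}{W^2}\right)\nu^2 .
\end{equation}

Let $I=(\xi_1,\infty)$ be the largest half-line in $(\xi_0,\infty)$ on which $m\ge0$. It is nonempty by Eq.~(\ref{tail}). On $I$ we have $\eta>0$, so both coefficients in Eq.~(\ref{Eprime}) are positive. By Eq.~(\ref{tail}), $\nu$ and $p$ are $O(W)$. Hence $E(+\infty)=0$, and $E\le0$ on $I$. Also, by Eq.~(\ref{id}),
\begin{equation}\label{sinf}
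s(+\infty)=\frac{\varepsilon(1+4a^2\varepsilon^2)}{a^2\mu^2}\neq0 .
\end{equation}
Suppose that $\nu$ vanishes at a point of $I$. Then $E\ge0$ there, so $E\equiv0$ beyond that point. Eqs.~(\ref{Eprime}) and (\ref{lin}) then give $\nu=p=s=0$ on a half-line, contrary to Eq.~(\ref{sinf}). Thus $\nu$ has one sign on $I$. For large $\xi$ the coefficient of $\nu^2$ in $E$ is positive, so $s\nu<0$ there. Therefore $\varepsilon\nu<0$ on all of $I$.

By Eq.~(\ref{mprime}), the derivative of $m^2-W^2(n-\varepsilon)$ is $2\mu m\nu$. Integrating from $+\infty$, we obtain the basic inequality
\begin{equation}\label{key}
\varepsilon\left[m^2-W^2(n-\varepsilon)\right]>0\qquad\text{on }I .
\end{equation}

The zeros of $m$ are isolated, so $n$ can be used as the independent variable on $I$. Let $v=j/n$ be the local wavenumber, and let $G=m^2/n$ be the squared slope of $|u|$. Then
\begin{equation}\label{G}
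X:=K-v^2=-\frac{dG}{dn},\qquad G=\int_n^1X\,dn,\qquad \frac{dj}{dn}=\frac{q\sqrt n\,W}{2\sqrt G}.
\end{equation}

\medskip
\noindent\textbf{3. Wavenumbers below Hagan's.}
Suppose $\varepsilon=-\delta<0$. By Eq.~(\ref{key}), $dj/dn\ge 3an/(2\sqrt{n+\delta})$ on $I$. Integration from $n=1$ gives
\begin{equation}
0<j\le \hat\jmath(n):=\kappa-a\mu\sqrt{1+\delta}+a(n-2\delta)\sqrt{n+\delta}.
\end{equation}
Eq.~(\ref{id}) shows that $\kappa<a\mu\sqrt{1+\delta}$. Hence $n>2\delta$ on $I$. This is impossible for a monotone spiral, which has $I=(0,\infty)$ and $n(0)=0$.

Now let $u$ be any nontrivial solution without sinks, and assume that
\begin{equation}
\kappa^2+g=\frac{1+b\omega}{(1+b^2)\sigma\Omega}>0 .
\end{equation}
This is automatic if $g\ge0$. As a function of $n^{3/2}$, $\hat\jmath$ is convex, since its slope is $a\sqrt{n/(n+\delta)}$. Moreover $\hat\jmath(0)<0$ and $\hat\jmath(1)=\kappa$. So $j\le\kappa n^{3/2}$ on $I$, and Eqs.~(\ref{G}) give
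\begin{equation}
X\ge(\kappa^2+g)W,\qquad m^2=nG\ge\delta(\kappa^2+g)W^2 .
\end{equation}
Thus $m$ stays away from zero toward the left end of $I$. It follows that $\xi_1$ is finite and $m(\xi_1)>0$, so that $\xi_1=\xi_0$ by the maximality of $I$. At this point $j=0$ and $j'>0$. The reflected solution $u(2\xi_0-\xi)$ therefore has no sink and has the same $\xi_0$. The same argument, applied to it, gives $m(\xi_0)<0$, a contradiction. So we obtain:

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $b\ne c$. A nontrivial standing solution without sinks has $\omega=c+(b-c)k^2$ with $0<k<1$. Suppose that $1+b\omega>0$, which always holds if $1+bc\ge0$, or that the solution is a monotone spiral. Then $k\ge k_H$, with equality only for Hagan's solution.}

\medskip
\noindent\textbf{4. Wavenumbers above Hagan's.}
Let $u$ be a monotone spiral with $\varepsilon>0$. Eq.~(\ref{key}) now reads
\begin{equation}\label{low}
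G>W^2(1-\varepsilon/n),\qquad 0<n<1 .
\end{equation}
Put $\lambda=\inf G/W^2$, and suppose that $\lambda\ge1/3$. Integrating the last of Eqs.~(\ref{G}) from $n=0$ gives $v^2\le a^2n/\lambda$. In particular $a^2<\kappa^2\le a^2/\lambda$, so $\lambda<1$. Let $n_*=\varepsilon/(1-\lambda)$. For $n\le n_*$, Eq.~(\ref{K}) yields
\begin{equation}\label{X2W}
X-2W\ge a^2n\left[1+3(1-\lambda)-\frac1\lambda\right]=\frac{a^2n(1-\lambda)(3\lambda-1)}{\lambda}\ge0 .
\end{equation}
If $n_*\ge1$, this gives $G\ge W^2$, contrary to $\lambda<1$.

If $n_*<1$, then Eq.~(\ref{low}) and continuity at $n_*$ give a number $\lambda'\in(\lambda,1)$ such that $G\ge\lambda'W^2$ on $[n_*,1)$. By Eq.~(\ref{X2W}), $G-\lambda'W^2$ is decreasing on $(0,n_*]$. So $G\ge\lambda'W^2$ everywhere, contrary to the definition of $\lambda$. Hence
\begin{equation}\label{third}
\text{a monotone spiral with }\varepsilon>0\text{ has }G<W^2/3\text{ somewhere.}
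\end{equation}
In the original variables, Eq.~(\ref{third}) and Theorem 1 give:

\medskip
\noindent\textbf{Theorem 2.} \emph{For all $b\neq c$, Hagan's solution is the only monotone spiral which satisfies $\rho_x\ge\sqrt{\sigma/3}\,\left(\rho(\infty)^2-\rho^2\right)$ for $x>0$.}

\medskip
Hagan's solution itself has $\rho_x=\sqrt\sigma\,(\rho(\infty)^2-\rho^2)$. We now show that monotonicity assumptions alone imply the inequality of Theorem 2.

\medskip
\noindent\textbf{5. A bound starting from the core.}
Let $u$ be a monotone spiral and let $g\ge0$, so that $K>0$. For $\xi>0$ put
\begin{equation}
h=m/n,\qquad \tau=X/K=1-v^2/K<1,\qquad B=q\tau^2-3vh .
\end{equation}
We have $h'=v^2-h^2-K$, $v'=qW-2vh$ and $K'=-2gnh$. Hence
\begin{equation}
B'=3vK\tau-\frac{4q\tau v}{K}(qW-2vh)-\frac{4qgn\tau v^2h}{K^2}-3h(qW-3vh).
\end{equation}
Substitution of $3vh=q\tau^2-B$ turns this into
\begin{equation}\label{B}
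B'+CB=\frac{q^2v\tau}{K}\,\Sigma ,
\end{equation}
where
\begin{align}
C&=3h+\frac{8q\tau v}{3K}-\frac{4qgn\tau v}{3K^2}-\frac{q(W-\tau^2)}{v},\\
\Sigma&=\frac{3K^2}{q^2}-4-\tau+\frac53\tau^2+4n+\frac{n\tau}{1-\tau}\left[1-\frac{4g\tau(1-\tau)}{3K}\right].\label{Sigma}
\end{align}
The square bracket is at least $1-g/(3K)$.

As $\xi\downarrow0$, Eq.~(\ref{u}) gives $h=1/\xi+O(\xi)$ and $v=q\xi/3+O(\xi^3)$. So $\tau\to1$, $B\to0$ and $C=3/\xi+O(\xi)$. Suppose that on an interval $(0,\xi_*]$ we have $\Sigma>0$ wherever $\tau>0$. Integrating Eq.~(\ref{B}) from $0$ shows that $B>0$ up to and including the first zero of $\tau$ in this interval. But $B=-3vh\le0$ at such a zero, so there is none. Thus
\begin{equation}\label{bar}
\tau>0\quad\text{and}\quad 3vh<q\tau^2\qquad\text{on }(0,\xi_*].
\end{equation}
This cannot hold for every $\xi_*$, because Eq.~(\ref{tail}) gives $\tau^2=O(W^2)$, while $vh/W$ has a positive limit.

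\medskip
\noindent\textbf{6. Monotone amplitude.}
Let $q\le g$. Then $a\le(\sqrt{17}-3)/2$, so $q^2<2.85$. Suppose that $u$ is a monotone spiral with $\varepsilon>0$. For $n\le3\varepsilon/2$, Eq.~(\ref{K}) gives
\begin{equation}\label{Klow}
K\ge2-\tfrac13(4-q^2)n\ge\max\left(2W,\tfrac23\right).
\end{equation}
In particular $g<3K$. Since $4+\tau-\frac53\tau^2\le4.15$, for $\tau>0$ we get
\begin{equation}
q^2\Sigma\ge3K^2-q^2(4.15-4n).
\end{equation}
If $q^2\ge2$, then $3K^2\ge12-8n$, and the right side is at least $12-4.15q^2>0$. If $q^2\le2$, the right side is at least
\begin{equation}
3\left(2-\tfrac43n\right)^2-8.3+8n=\tfrac{16}{3}\left(n-\tfrac34\right)^2+0.7>0 .
\end{equation}
So Eq.~(\ref{bar}) holds as long as $n\le3\varepsilon/2$. Consequently $3\varepsilon/2<1$.

By Eq.~(\ref{low}), $G>W^2/3$ for $n\ge3\varepsilon/2$. By Eq.~(\ref{third}), there is then a largest $n<3\varepsilon/2$ at which $G=W^2/3$. At this point $d(G-W^2/3)/dn\ge0$, that is, $K\tau\le2W/3$. Eq.~(\ref{Klow}) now gives $\tau\le\min(1/3,W)$ and $v^2=K(1-\tau)\ge4/9$. Also $h^2=G/n\ge W^2/3$. Hence
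\begin{equation}
9v^2h^2\ge\tfrac43W^2>\tfrac13W^2\ge q^2\tau^4,
\end{equation}
which contradicts Eq.~(\ref{bar}). With Theorem 1 we obtain:

\medskip
\noindent\textbf{Theorem 3.} \emph{If $0<|b-c|\le1+bc$, Hagan's solution is the only spiral wave whose amplitude is nondecreasing for $x>0$.}

\medskip
\noindent\textbf{7. Monotone local wavenumber.}
Finally let $g\ge0$, and let $u$ be a spiral wave with $v$ nondecreasing for $\xi>0$. Since $v\to0$ as $\xi\downarrow0$, there is no sink. By step 1, $0<n<1$ and $0<v\le\kappa$ for $\xi>0$. So
\begin{equation}
X=gW+\kappa^2-v^2
\end{equation}
is nonnegative and nonincreasing. The positive function $|u|$ satisfies $|u|''=-X|u|\le0$ on $(0,\infty)$, so it is nondecreasing. Thus $u$ is a monotone spiral.

Suppose that $\varepsilon>0$. If $g\ge2/3$, then $G\ge gW^2/2\ge W^2/3$, contrary to Eq.~(\ref{third}). It remains to treat $4/3<a^2\le2$.

The function $G/W$ is the mean of $X$ over $(n,1)$, so it is positive and nonincreasing. Let $\phi=n^{3/2}\sqrt{3-2n}$. By Eqs.~(\ref{G}),
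\begin{equation}
\left(\frac{dj}{d\phi}\right)^2=q^2\,\frac WG\,\frac{W(3-2n)}{(9-8n)^2},\qquad
\frac{d}{dn}\frac{W(3-2n)}{(9-8n)^2}=\frac{3-4n}{(9-8n)^3}.
\end{equation}
So for $n\le3/4$, $j$ is a convex function of $\phi$ which vanishes at $\phi=0$. Hence $(j/\phi)^2=v^2/(n(3-2n))$ is nondecreasing there. Its value at $n=3/4$ is at most $8\kappa^2/9$, which gives
\begin{equation}\label{shape}
\kappa^2-v^2\ge\kappa^2\left(1-\tfrac43n\right)^2,\qquad n\le\tfrac34 .
\end{equation}
Since $v\le\kappa$ and $K\ge\kappa^2$, it follows that $n\ge\frac38(1-\tau)$ for all $\xi>0$.

First let $\varepsilon\ge11/30$. Then $K\ge K_0-gn>0$, where $K_0=(71+33a^2)/30$. By the inequality of arithmetic and geometric means, $K_0^2/(3a^2)\ge4\cdot71\cdot33/2700>3.47$. The quantity $K_0g/a^2$ decreases with $a$, and equals $23/12<2$ at $a^2=4/3$. Therefore
\begin{equation}
\frac{3K^2}{q^2}\ge\frac{K_0^2-2K_0gn}{3a^2}>3.47-\frac43n .
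\end{equation}
Also $g/(3K)<1/6$. For $\tau>0$, Eq.~(\ref{Sigma}) and $n\ge\frac38(1-\tau)$ now give
\begin{equation}
\Sigma>0.47-\tfrac{27}{16}\tau+\tfrac53\tau^2>0 ,
\end{equation}
since the discriminant is negative. So Eq.~(\ref{bar}) holds for every $\xi_*$, which is impossible.

Next let $\varepsilon<11/30$, and consider $n\le3\varepsilon/2<11/20$. Because $a^2\le2$, we have $\kappa^2\ge a^2(1+7\varepsilon/2)\ge a^2(1+7n/3)$ and $\frac23-g\le a^2/3$. By Eq.~(\ref{shape}),
\begin{equation}
X-\tfrac23W\ge a^2\left[\left(1+\tfrac73n\right)\left(1-\tfrac43n\right)^2-\tfrac13W\right]
=\frac{a^2}{27}\left(18-120n^2+112n^3\right).
\end{equation}
The cubic in parentheses decreases on $[0,11/20]$ and equals $0.334$ at the right end, so it is positive. Thus $G-W^2/3$ is decreasing for $n\le3\varepsilon/2$. It is positive for $n\ge3\varepsilon/2$ by Eq.~(\ref{low}), and hence positive everywhere. This contradicts Eq.~(\ref{third}). With Theorem 1 we arrive at:

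\medskip
\noindent\textbf{Theorem 4.} \emph{If $b\ne c$ and $1+bc\ge0$, Hagan's solution is the only spiral wave for which $(b-c)\psi_x$ is nondecreasing for $x>0$.}

\begin{table}[tbh]
\begin{center}
\begin{tabular}{llll}\hline
Parameters & Standing solutions & Conclusion & Theorem\\ \hline
$1+bc\ge0$ & nontrivial, without sinks & $k\ge k_H$ & 1\\
all & monotone spirals & $k\ge k_H$ & 1\\
all & monotone spirals with $G\ge W^2/3$\quad & unique & 2\\
$|b-c|\le1+bc$\quad & monotone spirals & unique & 3\\
$1+bc\ge0$ & spirals with $(b-c)\psi_x$ nondecreasing\quad & unique & 4\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab}Results for $b\neq c$. The frequency is not prescribed in any row. Both the case $k=k_H$ and the unique solution are given by Eq.~(\ref{hagan}), conjugated if $b<c$.}
\end{table}

\section{Conclusions}

The deviation of a standing source from Hagan's profile obeys the homogeneous system (\ref{lin}), which has a quadratic Lyapunov function. This characterizes Hagan's solution by real, qualitative properties, where the F-expansion and the meromorphic classification characterize it by its analytic form. In the whole region $1+bc\ge0$, which contains the $\lambda-\omega$ case $b=0$, it is the source of least wavenumber among those without sinks, and the only outgoing spiral wave with monotone local wavenumber.

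For $|b-c|>1+bc$ we have not shown that a monotone amplitude alone implies uniqueness. Any other monotone spiral there must have $k>k_H$ and must violate the slope bound of Theorem 2. Moving holes and the question of stability are not treated here.

\end{document}
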